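\documentclass[12pt,a4paper,reqno]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb,bbm}
\usepackage{cite}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\Id}{\mathbbm{1}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\I}{{\rm i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{defin}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\newenvironment{remark}{\begin{rem}\normalfont}{\end{rem}}

\title{A short proof of the limit theorem for TASEP\\ with two-sided Bernoulli initial condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
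\maketitle

\begin{abstract}
Corwin, Ferrari and P\'ech\'e determined the multipoint fluctuations of the TASEP height function for a Bernoulli initial condition with different densities on the two half-lines. We give a short proof of all cases of their theorem, including the stationary case, which they quote from Baik, Ferrari and P\'ech\'e. One application of dominated convergence to the Schur process kernel covers the rarefaction fan, its edge, and nearly stationary initial conditions. The stationary limit then follows from the convexity of the last passage time in a boundary rate, without analytic continuation or estimates on maximizing paths. The Gaussian regimes, including the shock, follow by monotonicity.
\end{abstract}

\section{Introduction}
In the totally asymmetric simple exclusion process (TASEP), each site of $\Z$ holds at most one particle, and a particle whose right neighbor is empty moves there at rate $1$. Let $\eta_t(x)\in\{0,1\}$ be the occupation variables and $N_t$ the number of jumps from $0$ to $1$ up to time $t$. The height function is determined by
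\begin{equation}
h_t(0)=2N_t,\qquad h_t(x)-h_t(x-1)=1-2\eta_t(x).
\end{equation}
We take the $\eta_0(x)$ independent, with mean $\rho_-$ for $x<0$ and $\rho_+$ for $x\geq0$. Two special cases came first:\\[0.5em]
$\bullet$ For $\rho_-=1$, $\rho_+=0$, the fluctuations have size $t^{1/3}$ and converge to the Airy$_2$ process~\cite{PS02,Jo03,BF08}.\\[0.5em]
$\bullet$ For $\rho_-=\rho_+$, the fluctuations near the characteristic line through the origin have the same size and converge to a process $\mathcal{A}_{\rm stat}$~\cite{FS06,BFP10}.\\[0.5em]
For general densities there are two situations:\\[0.5em]
(a) If $\rho_->\rho_+$, a rarefaction fan opens. One sees the Airy$_2$ process inside it, a transition process at its edges, and Brownian motions on the scale $t^{1/2}$ outside.\\[0.5em]
(b) If $\rho_-<\rho_+$, a shock forms. One sees independent Brownian motions on its two sides and their maximum on the shock itself.\\[0.5em]
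The one-point statements were conjectured in~\cite{PS01} and established in~\cite{BC11}. The multipoint statement in space-time is Theorem~2.1 of Corwin, Ferrari and P\'ech\'e~\cite{CFP10}, and it is Theorem~\ref{ThmTASEP} below.

The proof in~\cite{CFP10} analyzes a last passage percolation (LPP) model with one boundary by steepest descent, in three separate regimes. It then applies the slow decorrelation theorem of~\cite{CFP12}, and it adds the second boundary by means of coupling lemmas and the one-point results of~\cite{BC11}. The stationary case is taken from~\cite{BFP10}, where it requires an analytic continuation at finite size and a further asymptotic analysis. Today one can also approach the $t^{1/3}$ regimes through convergence to the KPZ fixed point~\cite{MQR21} or the directed landscape~\cite{DV21}. These are much deeper theorems, and the limits must still be matched with the explicit formulas. A recent alternative for the stationary one-point distribution~\cite{EFL25} uses a $2\times2$ matrix kernel and again an analytic continuation.

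\bigskip
\noindent\textbf{Methods in the proof of Theorem~\ref{ThmTASEP}}\\
We start from the same two exact identities as~\cite{CFP10}: the correspondence (\ref{eqBurke}) between TASEP and LPP, and the Schur process formula (\ref{eqSchur}). No asymptotic result or tail estimate for TASEP or LPP is quoted. The proof has three steps.

First, we keep both boundaries and put an exponential weight of rate $\rho_--\rho_+$ at the corner. This model is determinantal, and in a fan the extra weight is of order one, so the second boundary needs no coupling argument. The densities enter the kernel only through a rational factor. One estimate therefore covers every case we need (Proposition~\ref{PropFan}). For points on a row and finite parameters, the resulting limit is due to Borodin and P\'ech\'e~\cite{BP08}; see also~\cite{SI04,BBP05}. We prove it on straight contours of angle $\pi/4$, of the kind used in~\cite{BBCS18}. To leave the row we reproduce the short argument of~\cite{CFP12}, which rests on Lemma~4.1 of~\cite{BC11}.

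Second, the passage time is convex in $\rho_-$. Hence raising $\rho_-$ by $\e T^{-1/3}$ has at most $\e$ times the effect of lowering it by $T^{-1/3}$, and the latter effect is controlled by the first step. This inequality, (\ref{eqConvex}), is the main point of the paper. It reduces the stationary case to the limit $\e\to0$ of a rank-one perturbation of the Airy kernel. The closest earlier work is by Ferrari, Spohn and Weiss~\cite{FSW15}, who introduced this order of limits for reflected Brownian motions and justified it by controlling the maximizing path. The removal of the corner weight is the shift argument of~\cite{BR00,SI04,FS06}, and the cancellation in Lemma~\ref{LemEps} follows the idea of~\cite{FS06,BFP10,FSW15}. Varying a boundary parameter~\cite{CG06,BCS06} and convexity in it~\cite{NS22} are familiar from proofs of variance bounds.

Third, we compare TASEP directly with two stationary processes and a wedge. The Gaussian regimes then need only the tightness already obtained and the central limit theorem. The comparison principle is that of~\cite{Sep98}, and the transport of initial fluctuations along characteristics goes back to~\cite{FF94,FF94b,Sep02,Rez02}.

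\section{Results}
We state the theorem for TASEP, then the two LPP statements behind it. The limit processes are defined in Section~\ref{SectDef}. Throughout, $T\to\infty$ along an arbitrary sequence, and bounds are meant for large $T$. We write $\Or_{\Pb}(r)$ for a random variable that is tight after division by $r$.

\subsection{Continuous time TASEP}
Put $\chi_\pm=\rho_\pm(1-\rho_\pm)$ and $\ell_\pm(\xi)=2\chi_\pm+(1-2\rho_\pm)\xi$. The limit shape is $h_{\rm ma}=\min(\ell_-,\ell_+)$ if $\rho_-\leq\rho_+$. If $\rho_->\rho_+$, it is
\begin{equation}
h_{\rm ma}(\xi)=\begin{cases}
\ell_-(\xi), & \xi\leq 1-2\rho_-,\\
(1+\xi^2)/2, & 1-2\rho_-\leq\xi\leq1-2\rho_+,\\
\ell_+(\xi), & \xi\geq 1-2\rho_+.
\end{cases}
\end{equation}

\begin{thm}\label{ThmTASEP}
Let $\rho_-,\rho_+\in[0,1]$ and $s_1,\ldots,s_m\in\R$.\\[0.3em]
(a) Fix $\xi\in(-1,1)$ and $\tau_1<\cdots<\tau_m$. Let $t_k=t_k(T)$ satisfy $t_k/T\to1$, and set
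\begin{equation}\label{eqScaling}
\begin{aligned}
X_k&=\lfloor \xi t_k+\tau_k(2(1-\xi^2))^{1/3}T^{2/3}\rfloor,\\
H_k&=\frac{1+\xi^2}{2}t_k+\xi\tau_k(2(1-\xi^2))^{1/3}T^{2/3}+(\tau_k^2-s_k)\frac{(1-\xi^2)^{2/3}}{2^{1/3}}T^{1/3}.
\end{aligned}
\end{equation}
Then $\Pb\big(\bigcap_{k=1}^m\{h_{t_k}(X_k)\geq H_k\}\big)$ converges to\\[0.3em]
(a1) $\Pb\big(\bigcap_{k}\{\mathcal{A}_2(\tau_k)\leq s_k\}\big)$, if $1-2\rho_-<\xi<1-2\rho_+$;\\[0.3em]
(a2) $\Pb\big(\bigcap_{k}\{\mathcal{A}_{{\rm BM}\to2}(\tau_k)\leq s_k\}\big)$, if $\rho_+<\rho_-$ and $\xi=1-2\rho_-$;\\[0.3em]
(a3) $\Pb\big(\bigcap_{k}\{\mathcal{A}_{\rm stat}(\tau_k)\leq s_k-\tau_k^2\}\big)$, if $\rho_+=\rho_-$ and $\xi=1-2\rho_-$.\\[0.5em]
(b) Let $m=m_l+m_s+m_r$ and $\theta_1,\ldots,\theta_m>0$. Take $\xi_k<1-\rho_--\max(\rho_-,\rho_+)$ for the first $m_l$ indices (left points), $\xi_k=1-\rho_--\rho_+$ for the next $m_s$ (shock points, allowed only if $\rho_-<\rho_+$), and $\xi_k>1-\rho_+-\min(\rho_-,\rho_+)$ for the last $m_r$ (right points). Then
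\begin{equation}\label{eqGauss}
\begin{aligned}
\lim_{T\to\infty}&\Pb\bigg(\bigcap_{k=1}^m\big\{h_{\theta_kT}(\lfloor\xi_k\theta_kT\rfloor)\geq h_{\rm ma}(\xi_k)\theta_kT-2s_kT^{1/2}\big\}\bigg)\\
&=\Pb\bigg(\bigcap_{k=1}^{m_l+m_s}\big\{\mathcal{B}\big(\theta_k(1-2\rho_--\xi_k)\chi_-\big)\leq s_k\big\}\bigg)\\
&\quad\times\Pb\bigg(\bigcap_{k=m_l+1}^{m}\big\{\mathcal{B}'\big(\theta_k(\xi_k+2\rho_+-1)\chi_+\big)\leq s_k\big\}\bigg),
\end{aligned}
\end{equation}
where $\mathcal{B},\mathcal{B}'$ are independent standard Brownian motions.
\end{thm}

\begin{remark}
The statement in~\cite{CFP10} is the case $t_k=T+\theta_kT^\nu$ with $\nu<1$, and $\rho_-<1$, $\rho_+>0$. There (a3) is printed with $s_k+\tau_k^2$. The sign is a misprint: for $t_k=T$, the level $H_k$ is that of \cite[Theorem~1.7]{BFP10} with $s$ replaced by $s_k-\tau_k^2$. If $\chi_-$ or $\chi_+$ vanishes, the limit in (b) can have an atom at $s_k=0$, where the left side depends on how $\xi_k\theta_kT$ is rounded. In that case (\ref{eqGauss}) is meant, as usual, at continuity points.
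\end{remark}

\subsection{Directed percolation}
\subsubsection{Connection with TASEP}
Let $\omega_{i,j}$, $i,j\geq0$, be independent exponential variables of mean $1$. For $\rho_-\in(0,1]$ and $\rho_+\in[0,1)$, give the origin the weight $0$ and, for $i,j\geq1$, give
\begin{equation}
(0,j),\quad (i,0),\quad (i,j)\qquad\text{the weights}\qquad \frac{\omega_{0,j}}{\rho_-},\quad\frac{\omega_{i,0}}{1-\rho_+},\quad\omega_{i,j}.
\end{equation}
Let $L^{\rho_-,\rho_+}(p)$ be the largest total weight of an up-right path from the origin to $p$. All these models are built from the same $\omega$, and $L^{1,0}$ is the smallest of them.

Let $\rho_-\geq\rho_+$, and modify the initial condition of TASEP by setting $\eta_0(0)=0$ and $\eta_0(1)=1$. Then, jointly in $n,N\geq1$,
\begin{equation}\label{eqBurke}
\inf\{t:h_t(n-N)\geq n+N\}\overset{d}{=}L^{\rho_-,\rho_+}(n,N).
\end{equation}
This is the classical consequence of Burke's theorem, by which the particle at $1$ and the hole at $0$ move as independent Poisson processes of rates $1-\rho_+$ and $\rho_-$; see~\cite{PS01} and \cite[Sections~3.1--3.2]{BCS06}. The left side is the time at which the $N$th particle to the left of the origin passes the $n$th hole to its right.

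\subsubsection{LPP with a corner weight}
Fix a reference density $\rho\in(0,1)$ and put $\chi=\rho(1-\rho)$, $\sigma=(T/\chi)^{1/3}$. We describe a point $p=(n,N)$ by the two linear coordinates
\begin{equation}
\mu(p)=\frac{n}{1-\rho}+\frac{N}{\rho},\qquad d(p)=\frac{n}{(1-\rho)^2}-\frac{N}{\rho^2}.
\end{equation}
The characteristic direction $((1-\rho)^2,\rho^2)$ has $\mu=1$ and $d=0$. We say that a lattice point $p=p(T)$ is \emph{at $\tau$} if $\mu(p)/T\to1$ and $d(p)/(2\sigma^2)\to\tau$. Set
\begin{equation}\label{eqY}
Y^{\rho_-,\rho_+}(p)=\frac{L^{\rho_-,\rho_+}(p)-\mu(p)}{\sigma},\qquad
\widehat Y^{\rho_-,\rho_+}(p)=Y^{\rho_-,\rho_+}(p)+\frac{\omega_{0,0}}{\sigma(\rho_--\rho_+)}.
\end{equation}
The second variable is defined for $\rho_->\rho_+$ and corresponds to a corner weight of rate $\rho_--\rho_+$.

\begin{prop}\label{PropFan}
Let $\rho_\pm$, which may depend on $T$, satisfy
\begin{equation}
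a_T:=\sigma(\rho_--\rho)\to a,\qquad b_T:=\sigma(\rho-\rho_+)\to b,
\end{equation}
with $a,b\in(-\infty,\infty]$ and $a+b>0$. Let $p_k$ be at $\tau_k$, where $\tau_1<\cdots<\tau_m$. Then $(\widehat Y^{\rho_-,\rho_+}(p_k))_{k\leq m}$ converges in distribution. The limit has the continuous distribution function $D_s(K^{a,b})$ defined in (\ref{eqD}) and (\ref{eqKab}). If $a+b=\infty$, the same holds for $Y^{\rho_-,\rho_+}$.
\end{prop}

\subsubsection{Stationary LPP}
\begin{thm}\label{ThmStat}
Let $p_k$ be at $\tau_k$, where $\tau_1<\cdots<\tau_m$. Then $(Y^{\rho,\rho}(p_k))_{k\leq m}$ converges in distribution to $(\mathcal{A}_{\rm stat}(\tau_k))_{k\leq m}$.
\end{thm}
This is the main theorem of~\cite{BFP10}. We deduce it from Proposition~\ref{PropFan}.

\subsection{Limit processes: definitions}\label{SectDef}
For $s\in\R^m$ let $\Lambda_s=\{(k,x):1\leq k\leq m,\ x>s_k\}$, with counting measure times Lebesgue measure. For a kernel $J$ on $\Lambda_s$ put
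\begin{equation}\label{eqD}
D_s(J)=\det(\Id-J)_{\Lambda_s}=\sum_{n\geq0}\frac{(-1)^n}{n!}\int_{\Lambda_s^n}\det[J(\mathsf{x}_i;\mathsf{x}_j)]_{i,j\leq n}\,d\mathsf{x}.
\end{equation}
Kernels act on the right: $(vJ)(\mathsf{y})=\int_{\Lambda_s}v(\mathsf{x})J(\mathsf{x};\mathsf{y})\,d\mathsf{x}$. We write $\langle v,f\rangle=\int_{\Lambda_s}vf$ and $(f\otimes v)(\mathsf{x};\mathsf{y})=f(\mathsf{x})v(\mathsf{y})$.

For real $c_\pm$, let $\Gamma_+=c_++e^{\pm\I\pi/4}\R_+$ and $\Gamma_-=c_-+e^{\pm3\I\pi/4}\R_+$, both oriented upwards. The function $A_\tau(x)=e^{-2\tau^3/3-\tau x}\Ai(x+\tau^2)$ satisfies
\begin{equation}\label{eqAiry}
A_\tau(x)=\int_{\Gamma_+}\frac{dz}{2\pi\I}\,e^{z^3/3-\tau z^2-xz},\qquad
A_{-\tau}(y)=\int_{\Gamma_-}\frac{dw}{2\pi\I}\,e^{-w^3/3+\tau w^2+yw}.
\end{equation}
Fix $\tau_1<\cdots<\tau_m$. For $i<j$ let $V_{ij}$ be the centered Gaussian density of variance $2(\tau_j-\tau_i)$, and let $V_{ij}=0$ for $i\geq j$. Define
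\begin{equation}
\begin{aligned}
Q(i,x;j,y)&=\int_0^\infty A_{\tau_i}(x+\lambda)A_{-\tau_j}(y+\lambda)\,d\lambda,\\
K(i,x;j,y)&=Q(i,x;j,y)-V_{ij}(y-x).
\end{aligned}
\end{equation}
Put $A(i,x)=A_{\tau_i}(x)$ and, for $\e\in[0,1]$, $E_\e(j,y)=e^{\e^3/3+\tau_j\e^2-\e y}$. Finally, let
\begin{equation}\label{eqFunctions}
\begin{aligned}
f(i,x)&=1-\int_0^\infty A_{\tau_i}(x+\lambda)\,d\lambda,\\
g_\e(j,y)&=E_\e(j,y)-\int_0^\infty e^{\e\lambda}A_{-\tau_j}(y+\lambda)\,d\lambda,\\
\varphi_\e(j,y)&=(g_\e-E_\e)(j,y)+\int_{s_1}^\infty E_\e(1,x)Q(1,x;j,y)\,dx\\
&\quad+\int_{-\infty}^{s_1}E_\e(1,x)V_{1j}(y-x)\,dx.
\end{aligned}
\end{equation}

\begin{defin}\label{DefProc}
The three processes have the finite-dimensional distributions
\begin{equation}
\begin{aligned}
\Pb\big(\textstyle\bigcap_k\{\mathcal{A}_2(\tau_k)-\tau_k^2\leq s_k\}\big)&=D_s(K),\\
\Pb\big(\textstyle\bigcap_k\{\mathcal{A}_{{\rm BM}\to2}(\tau_k)-\tau_k^2\leq s_k\}\big)&=D_s(K+A\otimes g_0),\\
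\Pb\big(\textstyle\bigcap_k\{\mathcal{A}_{\rm stat}(\tau_k)\leq s_k\}\big)&=\textstyle\sum_k\partial_{s_k}G(s),
\end{aligned}
\end{equation}
where $G$ is the smooth function
\begin{equation}
G(s)=D_s(K)\big(\mathcal{R}-\langle\varphi_0(\Id-K)^{-1},f\rangle\big),\qquad \mathcal{R}=s_1+\int_{s_1}^\infty(1-f(1,x))\,dx.
\end{equation}
The inverse is taken among the $v$ with $e^{-\tau_jy}v(j,y)\in L^2(\Lambda_s)$.
\end{defin}

These are the definitions of \cite[Section~2.4]{CFP10} and \cite[Definition~1.1, Theorem~1.2]{BFP10}, conjugated by $\gamma(i,x)=e^{2\tau_i^3/3+\tau_ix}$. Indeed, for $i<j$ the integral defining $Q$, taken over all of $\R$, equals $V_{ij}(y-x)$; this is the standard Airy identity, see~\cite{Jo03}. So with $x'=x+\tau_i^2$ and $y'=y+\tau_j^2$,
\begin{equation}
\begin{aligned}
\frac{\gamma(i,x)}{\gamma(j,y)}K(i,x;j,y)&=\pm\int_{\R_\pm}e^{(\tau_j-\tau_i)\lambda}\Ai(x'+\lambda)\Ai(y'+\lambda)\,d\lambda,\\
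\frac{\gamma(i,x)}{\gamma(j,y)}A(i,x)g_0(j,y)&=\Ai(x')\Big(e^{\tau_j^3/3-\tau_jy'}-\int_0^\infty e^{\tau_j\lambda}\Ai(y'+\lambda)\,d\lambda\Big),
\end{aligned}
\end{equation}
with the upper sign for $i\geq j$. The first line is the extended Airy kernel. Its transpose is $\widehat K_{\rm Ai}$ in~\cite{BFP10}, and the functions $\Psi$ and $\Phi$ there are $\gamma f$ and $\varphi_0/\gamma$. For $m=1$ we have $D_s(K)=F_2(s+\tau^2)$, where $F_2$ is the GUE Tracy--Widom distribution function, which is strictly positive~\cite{TW94}.

The kernel in Proposition~\ref{PropFan} is, with $-a<c_-<c_+<b$,
\begin{equation}\label{eqKab}
K^{a,b}(i,x;j,y)=\int_{\Gamma_+}\frac{dz}{2\pi\I}\int_{\Gamma_-}\frac{dw}{2\pi\I}\,\frac{e^{z^3/3-\tau_iz^2-xz}}{e^{w^3/3-\tau_jw^2-yw}}\,B_{a,b}(z,w)-V_{ij}(y-x),
\end{equation}
\begin{equation}\label{eqB}
B_{a,b}(z,w)=\frac{1}{z-w}\,\frac{a+z}{a+w}\,\frac{b-w}{b-z}=\frac1{z-w}+\frac{a+b}{(a+w)(b-z)}.
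\end{equation}
Infinite values of $a,b$ are understood as limits. Three cases will be identified:
\begin{equation}\label{eqCases}
K^{\infty,\infty}=K,\qquad K^{0,\infty}=K+A\otimes g_0,\qquad K^{\e,0}=K+\e f\otimes g_\e.
\end{equation}
To check this, note that $1/(z-w)=\int_0^\infty e^{-\lambda(z-w)}d\lambda$ produces $Q$ by (\ref{eqAiry}). The last term of (\ref{eqB}) is $0$, $1/w$ and $-\e/(z(w+\e))$ respectively. Moving $\Gamma_-$ to the left of $-\e$ (with $\e=0$ in the second case) picks up the residue $E_\e$, and there $1/(w+\e)=-\int_0^\infty e^{\lambda(w+\e)}d\lambda$. This gives $g_\e$. Moving $\Gamma_+$ to the right of $0$ gives $f$ in the same way.

\section{Proof of results}
For $\delta\in\R^m$, call a continuous kernel $J$ on $\Lambda_s$ \emph{$\delta$-bounded} if, for some $C,\kappa>0$,
\begin{equation}\label{eqBounded}
e^{\delta_ix}\,|J(i,x;j,y)|\,e^{-\delta_jy}\leq Ce^{-\kappa(x+y)}.
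\end{equation}
Conjugation does not change (\ref{eqD}), so classical Fredholm theory applies to such kernels. By Hadamard's inequality, $D_s$ is continuous under pointwise limits with uniform $C,\kappa$. The determinant is multiplicative. If $D_s(J)\neq0$, then $\Id-J$ is invertible on $\mathcal{H}_\delta=\{v:e^{-\delta_jy}v(j,y)\in L^2(\Lambda_s)\}$.

\subsection{Proof of Proposition~\ref{PropFan}}
We use the following formula~\cite[Theorem~3]{BP08}.\footnote{It is stated there for $n_m\leq N$. To remove the restriction, add rows and let their parameters $\beta_l$ tend to $+\infty$. The new weights tend to $0$, the new factors tend to $1$, and the residues at the new poles are exponentially small because $x>S_i>0$.} Give the sites $(i,j)$, $i,j\geq0$, independent exponential weights of rates $\alpha_i+\beta_j>0$, and let $\widehat L$ be the passage time from the origin. For $n_1<\cdots<n_m$ and $S_k>0$,
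\begin{equation}\label{eqSchur}
\Pb\bigg(\bigcap_{k=1}^m\{\widehat L(n_k,N)\leq S_k\}\bigg)=D_S(\mathcal{K}),
\end{equation}
where
\begin{equation}\label{eqSchurKernel}
\begin{aligned}
\mathcal{K}(i,x;j,y)&=\oint\frac{dz}{2\pi\I}\oint\frac{dw}{2\pi\I}\,\frac{e^{wy-zx}}{w-z}\,\frac{\prod_{l=0}^{n_i}(z+\alpha_l)}{\prod_{l=0}^{n_j}(w+\alpha_l)}\prod_{l=0}^N\frac{w-\beta_l}{z-\beta_l}\\
&\quad-\Id_{[i<j]}\Id_{[x<y]}\oint\frac{dw}{2\pi\I}\,\frac{e^{w(y-x)}}{\prod_{l=n_i+1}^{n_j}(w+\alpha_l)}.
\end{aligned}
\end{equation}
The $z$-contour surrounds the $\beta_l$ and the $w$-contour the $-\alpha_l$. They are anticlockwise and lie outside each other.

\subsubsection{Points on a row}
Suppose first that $p_k=(n_k,N)$ with a common $N$. Then $n_1<\cdots<n_m$ for large $T$. The model behind $\widehat Y=\widehat Y^{\rho_-,\rho_+}$ has
\begin{equation}
\alpha_0=\rho_--\rho,\qquad\beta_0=\rho-\rho_+,\qquad\alpha_l=1-\rho,\qquad\beta_l=\rho\qquad(l\geq1).
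\end{equation}
Multiply $\mathcal{K}$ by $(1-\rho)^{n_j-n_i}$, which is a conjugation. The single integral becomes a Gamma density. Replace $x,y,z,w$ by $\mu(p_i)+\sigma x$, $\mu(p_j)+\sigma y$, $z/\sigma$, $w/\sigma$. The integrand is a rational function times an exponential that decays as $\Re z\to+\infty$ and $\Re w\to-\infty$. Hence the loops can be opened to $\Gamma_+$ and $\Gamma_-$, for any fixed $-a<c_-<c_+<b$. The orientation of the $z$-loop is reversed in the process. We obtain $\Pb(\bigcap_k\{\widehat Y(p_k)\leq s_k\})=D_s(K_T)$, with
\begin{equation}\label{eqKT}
K_T(i,x;j,y)=\int_{\Gamma_+}\frac{dz}{2\pi\I}\int_{\Gamma_-}\frac{dw}{2\pi\I}\,\frac{e^{F_{p_i}(z)-xz}}{e^{F_{p_j}(w)-yw}}\,B_{a_T,b_T}(z,w)-V^T_{ij}(y-x).
\end{equation}
Here, for $p=(n,N)$,
\begin{equation}
F_p(z)=n\ln\Big(1+\frac{z}{(1-\rho)\sigma}\Big)-N\ln\Big(1-\frac{z}{\rho\sigma}\Big)-\frac{\mu(p)}{\sigma}z.
\end{equation}
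Moreover $V^T_{ij}=0$ for $i\geq j$, while for $i<j$
\begin{equation}\label{eqGamma}
V^T_{ij}(u)=\frac{\lambda\,(\nu+\lambda u)_+^{\nu-1}e^{-\nu-\lambda u}}{(\nu-1)!},\qquad \nu=n_j-n_i,\quad\lambda=(1-\rho)\sigma.
\end{equation}
The next lemma is the only contour estimate we need.

\begin{lem}\label{LemRay}
Let $p$ be at $\tau$. Then $F_p(z)\to z^3/3-\tau z^2$ locally uniformly. For $c\in\R$, $\zeta^4=-1$ and $M>0$, there is a constant $C$ such that, for large $T$,
\begin{equation}
\sgn(\Re\zeta)\,\Re F_p(c+r\zeta)\leq C-Mr\qquad\text{for all }r\geq0.
\end{equation}
\end{lem}
\begin{proof}
We have $F_p(0)=0$ and, using $\chi\sigma^3=T$,
\begin{equation}
F_p'(z)=\frac{1}{q(z)}\Big(\frac{\mu(p)}{T}z^2-\frac{d(p)}{\sigma^2}z\Big),\qquad q(z)=\Big(1+\frac{z}{(1-\rho)\sigma}\Big)\Big(1-\frac{z}{\rho\sigma}\Big).
\end{equation}
This gives the convergence. On the ray, $q(c+r\zeta)=q(c)P$ with $q(c)\to1$ and $P=(1+\lambda_1r\zeta)(1-\lambda_2r\zeta)$, where $\lambda_1,\lambda_2$ are positive and of exact order $1/\sigma$. Since $\zeta^3=-\bar\zeta$ and $\Re\zeta^2=0$,
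\begin{equation}
\Re(\zeta^3\bar P)=-(1+\lambda_1\lambda_2r^2)\Re\zeta,\qquad\text{while}\qquad |P|\leq C_1(1+\lambda_1\lambda_2r^2).
\end{equation}
Thus $\sgn(\Re\zeta)\Re(\zeta^3/P)\leq-1/(\sqrt2\,C_1|P|)$. For $r$ beyond a fixed constant it follows that
\begin{equation}
\sgn(\Re\zeta)\,\frac{d}{dr}\Re F_p(c+r\zeta)\leq\frac{-\kappa_1r^2+C_2r}{|P|}\leq-\frac{\kappa_2r^2}{1+r^2/\sigma^2},
\end{equation}
with positive constants independent of $T$. The right side is below $-M$ once $r$ and $\sigma$ are large. Bounded $r$ are covered by the convergence.
\end{proof}

On $\Gamma_+\times\Gamma_-$ the denominators in (\ref{eqB}) stay away from zero. So $B_{a_T,b_T}\to B_{a,b}$ pointwise, and $|B_{a_T,b_T}|\leq C(1+|z|)(1+|w|)$. For $x,y\geq\min_ks_k$ we also have $|e^{-xz+yw}|\leq Ce^{-c_+x+c_-y}e^{C(|z|+|w|)}$. By Lemma~\ref{LemRay} and dominated convergence, the double integral in (\ref{eqKT}) tends to the one in (\ref{eqKab}), and it is at most $Ce^{-c_+x+c_-y}$ in absolute value.

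In (\ref{eqGamma}) we have $\nu/\lambda^2\to2(\tau_j-\tau_i)$, so $V^T_{ij}\to V_{ij}$ locally uniformly by Stirling's formula. Given $M$, fix $u_0$ such that $V_{ij}(\pm u_0)<e^{-Mu_0}V_{ij}(0)$. The same inequality holds for $V^T_{ij}$ when $T$ is large. As $V^T_{ij}$ is log-concave, this gives $V^T_{ij}(u)\leq C_Me^{-M|u|}$ for all $u$.

Now take $c_-<\delta_1<\cdots<\delta_m<c_+$. For the term $V^T_{ij}$, $i<j$, write
\begin{equation}
\delta_ix-\delta_jy=-\tfrac12(\delta_j-\delta_i)(x+y)+\tfrac12(\delta_i+\delta_j)(x-y).
\end{equation}
The two bounds above then show that $K_T$ satisfies (\ref{eqBounded}) uniformly in $T$. Hence $D_s(K_T)\to D_s(K^{a,b})$. Since $c_\pm$ were arbitrary, we have also shown that
\begin{equation}\label{eqKabBounded}
K^{a,b}\text{ is $\delta$-bounded whenever }-a<\delta_1<\cdots<\delta_m<b.
\end{equation}
In particular $D_s(K^{a,b})$ is continuous in $s$ and tends to $1$ as $\min_ks_k\to\infty$. This controls the upper tail of $\widehat Y(p_k)$. For the lower tail, use $\widehat Y(p_k)\geq\widehat Y^{1,0}(p_k)$: the distribution function of the latter tends to $F_2(\,\cdot+\tau_k^2)$, by the case $m=1$, $a=b=\infty$. So the vector is tight and converges in distribution.

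By (\ref{eqY}), $\widehat Y-Y=\omega_{0,0}/(a_T+b_T)$. This proves the last sentence of the proposition, here and below.

\subsubsection{General points}
A single point always lies on a row, so the case $m=1$ is complete. For general $p_k=(n_k,N_k)$, put
\begin{equation}
\begin{gathered}
N=\min_kN_k-\lceil T^{1/2}\rceil,\qquad r_k=(N_k-N)/\rho^2,\\
v_k=(\lfloor(1-\rho)^2r_k\rfloor,\,N_k-N),\qquad q_k=p_k-v_k.
\end{gathered}
\end{equation}
Then $r_k\to\infty$, $r_k=o(T)$, $\mu(v_k)=r_k+\Or(1)$ and $d(v_k)=\Or(1)$. So $q_k$ is at $\tau_k$ and lies on row $N$. It suffices to show that $\widehat Y(p_k)-\widehat Y(q_k)\to0$ in probability.

The passage time from $q_k$ to $p_k$, without the weight at $q_k$, has the law of $L^{1,0}(v_k)$. By the case $m=1$, with $r_k$ in place of $T$, it equals $\mu(v_k)+\Or_\Pb(r_k^{1/3})$. Concatenating paths gives
\begin{equation}
U:=\widehat Y(p_k)\geq\widehat Y(q_k)+\Or_\Pb\big((r_k/T)^{1/3}\big)=:U'.
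\end{equation}
Again by the case $m=1$, the variables $U$ and $U'$ have the same limit law. Therefore the nonnegative variable $\arctan U-\arctan U'$ has mean tending to $0$. As $U$ and $U'$ are tight, $U-U'\to0$ in probability.\qed

\subsection{Proof of Theorem~\ref{ThmStat}}
\begin{lem}\label{LemEps}
For every $s\in\R^m$, $\ \lim_{\e\downarrow0}\e^{-1}D_s(K^{\e,0})=G(s)$.
\end{lem}
\begin{proof}
The events $\{\widehat Y^{1,0}(p_k)\leq s_k\}$ are decreasing in $\omega$. Harris' inequality and Proposition~\ref{PropFan} give $D_s(K)\geq\prod_kF_2(s_k+\tau_k^2)>0$. By (\ref{eqKabBounded}), $\Id-K$ is therefore invertible on $\mathcal{H}_\delta$ for every increasing $\delta$. Fix such a $\delta$ with $\delta_k\leq\min(\tau_k,-1)$. Then $\mathcal{H}_\delta\subset\mathcal{H}_\tau$, so this inverse agrees with the one in Definition~\ref{DefProc}. Also $\langle\cdot,f\rangle$ is continuous on $\mathcal{H}_\delta$, because $f$ is bounded.

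Let $u_\e(j,y)=\Id_{[j=1]}E_\e(1,y)$. For $j>1$ we have $\int_\R E_\e(1,x)V_{1j}(y-x)\,dx=E_\e(j,y)$. With this, (\ref{eqFunctions}) reads
\begin{equation}\label{eqSplit}
g_\e=u_\e(\Id-K)+\varphi_\e.
\end{equation}
Each of the three terms of $\varphi_\e$ has Airy or Gaussian decay in $y$, uniformly in $\e\in[0,1]$. Hence $\varphi_\e\to\varphi_0$ in $\mathcal{H}_\delta$, and so $v_\e:=\varphi_\e(\Id-K)^{-1}\to v_0$ there. From $v_\e=\varphi_\e+v_\e K$ we see that $v_\e$ is continuous and $\Or(e^{-y})$. By (\ref{eqCases}) and (\ref{eqSplit}),
\begin{equation}
\Id-K^{\e,0}=\big(\Id-\e f\otimes(u_\e+v_\e)\big)(\Id-K).
\end{equation}
Both kernels on the right are $\delta'$-bounded for $-\e<\delta_1'<\cdots<\delta_m'<0$. Taking determinants,
\begin{equation}
\e^{-1}D_s(K^{\e,0})=D_s(K)\big(\e^{-1}-\langle u_\e,f\rangle-\langle v_\e,f\rangle\big).
\end{equation}
Finally $\langle v_\e,f\rangle\to\langle v_0,f\rangle$, and
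\[
\e^{-1}-\langle u_\e,f\rangle=\frac{1-E_\e(1,s_1)}{\e}+\int_{s_1}^\infty E_\e(1,x)(1-f(1,x))\,dx\longrightarrow\mathcal{R}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmStat}]
Fix $s$, and for $\e\in[-1,1]$ let
\begin{equation}
M_\e=\max_k\big(Y^{\rho+\e/\sigma,\,\rho}(p_k)-s_k\big).
\end{equation}
We have to find the limit of $\Pb(M_0\leq0)$. The weight of each path is a convex nonincreasing function of $\rho_-$, because $1/\rho_-$ is. A maximum of such functions has the same properties. Hence
\begin{equation}\label{eqConvex}
0\leq M_0-M_\e\leq\e\,(M_{-1}-M_0),\qquad 0<\e\leq1.
\end{equation}
A path collects weight from only one of the two axes, so
\begin{equation}\label{eqSandwich}
Y^{1,0}\leq Y^{\rho,\rho}\leq Y^{\rho-1/\sigma,\,\rho}\leq\max\big(Y^{\rho-1/\sigma,\,0},\,Y^{1,\rho}\big).
\end{equation}
Proposition~\ref{PropFan} applies to the three outer models, with $(a,b)=(\infty,\infty)$, $(-1,\infty)$ and $(\infty,0)$. Thus $Y^{\rho,\rho}(p_k)$ and $M_{-1}-M_0$ are tight.

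For $\e>0$ and $r\in\R$, integrating over $\omega_{0,0}$, which is independent of $M_\e$, gives
\begin{equation}
\int_{-\infty}^re^{\e x}\,\Pb(M_\e\leq x)\,dx=\frac{e^{\e r}}{\e}\,\Pb\Big(M_\e+\frac{\omega_{0,0}}{\e}\leq r\Big).
\end{equation}
By Proposition~\ref{PropFan} with $(a,b)=(\e,0)$, the last probability tends to $D_{s+r}(K^{\e,0})$, where $s+r=(s_k+r)_k$. Subtracting the case $r=0$ and using Lemma~\ref{LemEps}, we get
\begin{equation}
\lim_{\e\downarrow0}\lim_{T\to\infty}\int_0^re^{\e x}\,\Pb(M_\e\leq x)\,dx=G(s+r)-G(s).
\end{equation}
By (\ref{eqConvex}), this integral differs from $\int_0^r\Pb(M_0\leq x)\,dx$ by at most
\begin{equation}
|r|(e^{\e|r|}-1)+\E\min\big(|r|,\,\e(M_{-1}-M_0)\big).
\end{equation}
By tightness, the upper limit of this bound as $T\to\infty$ tends to $0$ with $\e$. Therefore $\int_0^r\Pb(M_0\leq x)\,dx\to G(s+r)-G(s)$. The integrand is monotone, so for $r>0$ all limit points of $\Pb(M_0\leq0)$ lie between $(G(s)-G(s-r))/r$ and $(G(s+r)-G(s))/r$. Letting $r\downarrow0$ gives $\Pb(M_0\leq0)\to\sum_k\partial_{s_k}G(s)$.
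\end{proof}

\subsection{Proof of the TASEP height function theorem}
We run all height functions with the same rate-one Poisson clocks, one at each site. When the clock at $x$ rings, $h(x)$ is replaced by $\min(h(x-1),h(x+1))+1$. This rule commutes with adding a constant and with taking the minimum of two height functions. In particular it preserves order and does not increase the supremum distance. Changing $\eta_0(0)$ and $\eta_0(1)$ therefore changes $h_t$ by at most $2$, at all times.

\subsubsection{Proof of Theorem~\ref{ThmTASEP} part (a)}
Take $\rho=(1-\xi)/2$, so that $1-\xi^2=4\chi$. Then (\ref{eqScaling}) becomes
\begin{equation}
X_k=\xi t_k+2\tau_k\chi\sigma^2+\Or(1),\qquad H_k=\tfrac12(1+\xi^2)t_k+2\xi\tau_k\chi\sigma^2+2\chi\sigma(\tau_k^2-s_k).
\end{equation}
By the preceding paragraph and (\ref{eqBurke}), the probability in the theorem lies between two probabilities of the form $\Pb(\bigcap_k\{L^{\rho_-,\rho_+}(p_k)\leq t_k\})$, with lattice points $p_k=\frac12(H_k+X_k,H_k-X_k)+\Or(1)$. For such points
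\begin{equation}
\begin{aligned}
\mu(p_k)&=\frac{H_k-\xi X_k}{2\chi}+\Or(1)=t_k+\sigma(\tau_k^2-s_k)+\Or(1),\\
d(p_k)&=\frac{(1+\xi^2)X_k-2\xi H_k}{4\chi^2}+\Or(1)=2\tau_k\sigma^2+\Or(\sigma).
\end{aligned}
\end{equation}
So $p_k$ is at $\tau_k$, and the $k$th event is $\{Y^{\rho_-,\rho_+}(p_k)\leq s_k-\tau_k^2+o(1)\}$. The $o(1)$ does not matter, because the limiting distribution functions are continuous. Now (a1) and (a2) follow from Proposition~\ref{PropFan} and (\ref{eqCases}), with $(a,b)=(\infty,\infty)$ and $(0,\infty)$. Part (a3) is Theorem~\ref{ThmStat}.\qed

\subsubsection{Proof of Theorem~\ref{ThmTASEP} part (b)}
We may give site $0$ the density $\rho_-$. Take independent uniform variables $U_x$ on $(0,1)$, and let $h^\pm$ be the stationary height functions started from $\eta_0^\pm(x)=\Id_{[U_x<\rho_\pm]}$. Realize $h_0$ as $h_0^-$ on $x\leq0$ and $h_0^+$ on $x\geq0$. Let $h^{(y)}$ be the height function started from the wedge $|\cdot-y|$.

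Consider one of the $m$ points and drop its index: $t=\theta T$, $x=\lfloor\xi t\rfloor$. The characteristics through it start at $y_\pm=x-\lfloor(1-2\rho_\pm)t\rfloor$. Apply (a3), and (a1) with densities $(1,0)$, in the case $m=1$, $\tau_1=0$. By translation invariance they give, for $\rho_\pm\in(0,1)$,
\begin{align}
h_t^\pm(x)&=h_0^\pm(y_\pm)+(1-2\chi_\pm)t+\Or_\Pb(T^{1/3}),\label{eqTransport}\\
h_t^{(y_\pm)}(x)&=(1-2\chi_\pm)t+\Or_\Pb(T^{1/3}).\label{eqWedge}
\end{align}
Equation (\ref{eqTransport}) also holds for $\rho_\pm\in\{0,1\}$, when $h^\pm$ is linear and does not move. With $W^\pm(y)=\frac12((1-2\rho_\pm)y-h_0^\pm(y))$, it can be written as
\begin{equation}\label{eqWalk}
\tfrac12\big(t\ell_\pm(\xi)-h_t^\pm(x)\big)=W^\pm(y_\pm)+\Or_\Pb(T^{1/3}).
\end{equation}
We claim that
\begin{equation}\label{eqClaim}
\tfrac12\big(th_{\rm ma}(\xi)-h_t(x)\big)=\Or_\Pb(T^{1/3})+\begin{cases}
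W^-(y_-)&\text{at a left point},\\
\max(W^-(y_-),W^+(y_+))&\text{at a shock point},\\
W^+(y_+)&\text{at a right point}.
\end{cases}
\end{equation}

If $\rho_-\leq\rho_+$, then $h_0^--h_0^+$ is nondecreasing and vanishes at $0$. So $h_0=\min(h_0^-,h_0^+)$, and hence $h_t=\min(h_t^-,h_t^+)$. For equal densities, (\ref{eqClaim}) is just (\ref{eqWalk}). Otherwise it follows from (\ref{eqWalk}), the bound $W^\pm(y_\pm)=\Or_\Pb(T^{1/2})$, and
\begin{equation}
\ell_-(\xi)-\ell_+(\xi)=2(\rho_+-\rho_-)\big(\xi-(1-\rho_--\rho_+)\big).
\end{equation}

If $\rho_->\rho_+$, then $h_0=\max(h_0^-,h_0^+)$. At a left point $y_-<0$, so $h_0^-\leq h_0\leq h_0^-(y_-)+|\cdot-y_-|$. Therefore
\begin{equation}
h_t^-(x)\leq h_t(x)\leq h_0^-(y_-)+h_t^{(y_-)}(x).
\end{equation}
For $\rho_-<1$ the two sides differ by $\Or_\Pb(T^{1/3})$, by (\ref{eqTransport}) and (\ref{eqWedge}). For $\rho_-=1$ we have $\xi<-1$, and we use $-x=h_t^-(x)\leq h_t(x)\leq h^{(0)}_t(x)$ instead. The right side equals $-x$ with probability tending to $1$, since the leftmost hole of the wedge moves as a rate-one Poisson process. Right points are symmetric. This proves (\ref{eqClaim}).

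At left and shock points, $y_-/T\to-\theta(1-2\rho_--\xi)<0$. At right and shock points, $y_+/T\to\theta(\xi+2\rho_+-1)>0$. The processes $(W^-(-n))_{n\geq0}$ and $(W^+(n))_{n\geq0}$ are centered random walks with step variances $\chi_-$ and $\chi_+$. They depend on disjoint sets of the $U_x$, so they are independent. The multivariate central limit theorem and (\ref{eqClaim}) now give (\ref{eqGauss}).\qed

\end{document}
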